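\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dt}{\partial_t}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cp}{Cap}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Approximation of irregular obstacles]{Approximation of Irregular Obstacles and the Loss of Energy}
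\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For equations of Evolutionary $p$-Laplace type, $1<p<\infty$, the solutions with time mollified obstacles converge to the least solution even if the obstacle is unbounded and reaches the boundary. We characterize the approximations that can replace the mollification. The gradients need not converge in $L^p$, and the sharp bound for the defect is given by the jumps of the least solution.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the obstacle problem for the equation
\[
\frac{\partial u}{\partial t}=\dv\bigl(|\nabla u|^{p-2}\nabla u\bigr)
\qquad\text{in }\Om_T=\Om\times(0,T),
\]
when nothing is known about the behavior of the obstacle $\psi\ge0$ in time. There are two natural constructions.
\begin{itemize}
\item \textsf{The least solution} $w$ is the smallest weak supersolution that lies above $\psi$ almost everywhere.
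\item \textsf{The variational solutions} $u^\eps$ solve the variational inequality with the mollified obstacles
\begin{equation}\label{eq:moll}
\psi_\eps(x,t)=\frac1\eps\int_0^te^{(s-t)/\eps}\psi(x,s)\,ds .
\end{equation}
\end{itemize}
The main theorem of Lindqvist and Parviainen \cite{LP} says that $u^\eps\to w$ and $\nabla u^\eps\to\nabla w$ almost everywhere; the proof passes to subsequences. They assume that $p>2$, that $\Om$ is regular, and that $\psi\in L^p(0,T;W^{1,p}(\Om))$ is bounded and has compact support. They also show that arbitrary smooth approximations of $\psi$ may give a wrong limit. This leaves three questions.

\emph{Which obstacles are allowed?} We need only the
\[
\textsf{Assumption:}\qquad 0\le\psi\in L^p(0,T;W^{1,p}_0(\Om))\cap L^2(\Om_T),
\]
where the last space is redundant if $p\ge2$. Every $p>1$, every bounded open set and every strictly monotone operator with the growth of the $p$-Laplacian will do. The least solution may have infinite energy. Theorem~\ref{thm:main} gives the estimate
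\[
\esssup_{0<t<T}\int_\Om(u^\eps-w-\delta)_+^2\,dx
\le C\iint_{\{\psi_\eps\ge\psi+\delta\}}|\nabla\psi_\eps|^p\,dx\,dt ,
\]
and convergence almost everywhere along \emph{every} sequence $\eps_j\to0$. For the $p$-Laplacian with $p>2$ in a convex domain we also treat bounded obstacles with arbitrary lateral values (Theorem~\ref{thm:lateral}).

\emph{Which approximations are allowed?} For measurable obstacles of finite energy, Theorem~\ref{thm:mosco} gives a necessary and sufficient condition for the solutions to converge for all data. The condition does not involve the operator. For uniformly bounded approximations with a common compact support it says that the level sets gain no parabolic capacity. Every approximate identity in time satisfies it.

\emph{Do the gradients converge in $L^p$?} They do if $\psi$ is itself a supersolution \cite{LP}. In general they do not, even under all the assumptions of \cite{LP}. For obstacles of finite energy we prove
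\begin{equation}\label{eq:intro}
\limsup_{\eps\to0}\iint_{\Om_T}|\nabla u^\eps-\nabla w|^p
\le\limsup_{h\downarrow0}\frac1{2h}\iint_{\Om\times\R}|w(x,t+h)-w(x,t)|^2,
\end{equation}
where $w$ is continued by $0$ for $t<0$ and by its final value for $t>T$. A jump of $w$ across a time slice contributes half of its squared $L^2$-norm to the right-hand side. The bound is sharp for \emph{each} $w$: equality holds for some obstacle whose least solution is $w$ (Theorem~\ref{thm:sharp}).

Least solutions and their construction by penalization go back, for linear equations, to Mignot and Puel \cite{MP} and Pierre \cite{P79}; see \cite{KR} for semilinear equations. For nonlinear existence theory we refer to \cite{BDM}, \cite{Sch} and \cite{BDS}. The last paper admits unbounded obstacles without time regularity and proves a stability result for parabolic minimizers. Since the variational inequality can have many solutions for such obstacles, our problem is a different one, namely to single out the least solution as the limit. Theorem~\ref{thm:mosco} is a parabolic counterpart of the elliptic criteria of Mosco \cite{Mos}, Attouch and Picard \cite{AP} and Dal Maso \cite{DM}; compare also \cite{SaN}. The idea of majorizing a supersolution by solving a backward equation is due to Pierre \cite{P83}, and it is used for nonlinear capacities in \cite{DPP}, \cite{AKP} and \cite{MS}. That jumps obstruct strong convergence is familiar from Peng's monotonic limit theorem \cite{Peng}.

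Two matters remain open here. Nonzero lateral values are treated only in the situation of Theorem~\ref{thm:lateral}. The gradients converge in $L^q_{\rm loc}$ for $q<p$, but we do not know whether they converge almost everywhere without passing to a subsequence.

\section{Preliminaries}

Let $\Om\subset\R^n$ be bounded and open, and let $1<p<\infty$. The Carath\'eodory function $\cA(\xi)=\cA(x,t,\xi)$ satisfies
\[
\cA(\xi)\cdot\xi\ge\alpha|\xi|^p,\quad|\cA(\xi)|\le\beta|\xi|^{p-1},\quad
(\cA(\xi)-\cA(\xi'))\cdot(\xi-\xi')>0
\]
for $\xi\ne\xi'$, with $\alpha,\beta>0$. We write $Au=-\dv\cA(\nabla u)$ and
\[
D(u,v)=(\cA(\nabla u)-\cA(\nabla v))\cdot(\nabla u-\nabla v).
\]
By Young's inequality,
\begin{equation}\label{eq:D}
|\nabla u|^p\le C\bigl(D(u,v)+|\nabla v|^p\bigr).
\end{equation}
Inequalities between functions hold almost everywhere, and differential inequalities hold in the sense of distributions. The norm of $L^2(\Om)$ is $\|\cdot\|$ and that of $L^q(\Om_T)$ is $\|\cdot\|_q$. A \emph{weak supersolution} is a function $v\in L^p_{\rm loc}(0,T;W^{1,p}_{\rm loc}(\Om))\cap L^2_{\rm loc}(\Om_T)$ with $\dt v+Av\ge0$. Put
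\begin{gather*}
\cV=L^p(0,T;W_0^{1,p}(\Om))\cap L^2(\Om_T),\qquad
\cE=\cV\cap L^\infty(0,T;L^2(\Om)),\\
\cW=\{\phi\in\cV:\ \dt\phi\in\cV'\},
\end{gather*}
where $\|u\|_\cV=\|\nabla u\|_p+\|u\|_2$. The pairing of $\cV'$ and $\cV$ is $\la\cdot,\cdot\ra$.

We use the following standard facts; see \cite{Lions} and \cite{GGZ}. The space $\cW$ is reflexive and embeds in $C([0,T];L^2(\Om))$, restrictions of functions in $C_0^\infty(\Om\times\R)$ are dense in it, and $2\la\dt\phi,\phi\ra=\|\phi(T)\|^2-\|\phi(0)\|^2$. Let $v\in L^p(0,T;W^{1,p}(\Om))$, $f\in\cV'$ and $u_0\in L^2(\Om)$. If $b(x,t,s)$ is measurable, nondecreasing and uniformly Lipschitz in $s$, and $b(\cdot,0)\in L^2(\Om_T)$, then
\[
\dt u+A(u-v)+b(\cdot,u)=f,\qquad u(0)=u_0,
\]
has exactly one solution in $\cW$. The mollification \eqref{eq:moll} maps $\cV$ continuously into $\cW$, satisfies $\eps\dt\psi_\eps=\psi-\psi_\eps$, and $\psi_\eps\to\psi$ in $\cV$ and almost everywhere.

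Suppose that $u\in\cE$ and $\dt u+g\ge0$ with $g\in\cV'$. For $0\le\eta\in C_0^\infty(\Om)$ the function $t\mapsto\int u(t)\eta\,dx+\la g,\eta\one_{(0,t)}\ra$ is essentially nondecreasing. Hence $u$ has weak essential limits $u(0),u(T)\in L^2(\Om)$. If such functions $u_j$ are bounded in $\cE$ and converge weakly to $u$, and the $g_j$ are bounded in $\cV'$, then
\begin{equation}\label{eq:ends}
\limsup_j\int u_j(0)\eta\le\int u(0)\eta,\qquad
\liminf_j\int u_j(T)\eta\ge\int u(T)\eta .
\end{equation}
To see this, compare the end values with the averages over $(0,h)$ and $(T-h,T)$; the errors tend to zero with $h$, uniformly in $j$. In particular, $u_j\uparrow u$ then implies $u_j(T)\uparrow u(T)$.

\begin{lem}\label{lem:energy}
Let $y\in L^p(0,T;W^{1,p}(\Om))$, $y_+\in\cV$ and $\dt y\le g\in\cV'$. For almost all $s<\tau$,
\[
\tfrac12\|y_+(\tau)\|^2\le\tfrac12\|y_+(s)\|^2+\la g,y_+\one_{(s,\tau)}\ra .
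\]
One may take $s=0$ and omit the first term on the right if $\|y_+(t)\|\to0$ as $t\to0$, or if $y\in\cE$ and $y(0)\le0$.
\end{lem}

\begin{proof}
Let $[\,\cdot\,]$ be a Friedrichs mollification in time. Since $0\le[y]_+\le[y_+]$, the function $[y]_+$ has zero lateral values. Test $\dt[y]\le[g]$ with $\min([y]_+,k)$, let $k\to\infty$, and remove the mollification. If $y\in\cE$ and $y(0)\le0$, the differential inequality persists when $y$ and $g$ are extended by zero to $t<0$, so we can choose $s<0$.
\end{proof}

When this lemma is used to conclude that $y\le0$, we say \emph{by comparison}. The next lemma is of a known type, cf.\ \cite{BDGO} and \cite{KKP}.

\begin{lem}\label{lem:compact}
Let $u_j$ be bounded in $L^p_{\rm loc}(0,T;W^{1,p}_{\rm loc}(\Om))$ and let $\dt u_j+Au_j\ge f\in\cV'$. For a subsequence, $u_j\to u$ and $\nabla u_j\to\nabla u$ almost everywhere and in $L^q_{\rm loc}$, $1\le q<p$. Moreover, $\cA(\nabla u_j)\rightharpoonup\cA(\nabla u)$ in $L^{p'}_{\rm loc}$ and $\dt u+Au\ge f$.
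\end{lem}

\begin{proof}
The nonnegative measures $\dt u_j+Au_j-f$ are locally uniformly bounded. Thus $\dt u_j$ is locally bounded as a measure in time with values in a negative Sobolev space, and the Aubin--Lions--Simon theorem \cite{Sim} gives a subsequence converging in $L^1_{\rm loc}$. Let $0\le\eta\in C_0^\infty(\Om_T)$. Subtract the equations for $u_i$ and $u_j$, mollify, and test with $\eta$ times the truncation of the mollified difference at $\pm\delta$. This gives
\[
\iint_{\{|u_i-u_j|<\delta\}}\eta\,D(u_i,u_j)\le C_\eta\delta .
\]
Hence $D(u_i,u_j)\to0$ locally in measure as $i,j\to\infty$. For each $M$, the minimum of $(\cA(\xi)-\cA(\xi'))\cdot(\xi-\xi')$ over $|\xi|,|\xi'|\le M$, $|\xi-\xi'|\ge1/M$ is positive at almost every $(x,t)$. Therefore $\nabla u_j$ is locally a Cauchy sequence in measure. The rest follows from the $L^p$-bound.
\end{proof}

\section{Least solutions}

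A measurable obstacle $\psi$ has \emph{finite energy} if the set
\[
\cK_\psi=\{\phi\in\cW:\ \phi\ge\psi\}
\]
is not empty. Bounded obstacles with compact support have this property. Given \emph{data} $f\in\cV'$ and $u_0\in L^2(\Om)$, let $w_k\in\cW$ solve the penalized problem
\begin{equation}\label{eq:pen}
\dt w_k+Aw_k=f+k(\psi-w_k)_+,\qquad w_k(0)=u_0 .
\end{equation}
The following is the classical construction of \cite{MP}. The obstacle may change sign in it.

\begin{prop}\label{prop:least}
Let $\psi$ have finite energy. The functions $w_k$ increase to the least $w\in\cE$ with
\[
w\ge\psi,\qquad\dt w+Aw\ge f,\qquad w(0)\ge u_0 .
\]
We write $w=R\psi$. For each $\phi\in\cK_\psi$, the norms of $w_k$ and $w$ in $\cE$ are bounded in terms of $\|\phi\|_\cW$ and the data, and
\begin{equation}\label{eq:VI}
\tfrac12\|(w-\phi)(T)\|^2+\la\dt\phi+Aw-f,w-\phi\ra\le\tfrac12\|u_0-\phi(0)\|^2 .
\end{equation}
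\end{prop}

\begin{proof}
By comparison, $w_k\le w_{k+1}$, and $w_k\le v$ for every $v\in\cE$ with the three listed properties. Testing with $w_k-\phi$ gives \eqref{eq:VI} for $w_k$ on each interval $(0,\tau)$, with the additional term $k\iint(\psi-w_k)_+^2$ on the left. The inequalities of Young and Gronwall bound this term and $\|w_k\|_\cE$. Hence $w=\lim w_k\ge\psi$. The other assertions follow from Lemma~\ref{lem:compact}, \eqref{eq:ends} and Fatou's lemma.
\end{proof}

Clearly $R$ preserves order. \emph{Except in Section~\ref{sec:arb}, the data are $f=0$ and $u_0=0$.} Then $w_k\ge0$, so the penalty vanishes wherever $\psi=0$.

Let $\chi\in\cW$ and $\chi(0)=0$. A \emph{variational solution} with the obstacle $\chi$ is a function $u\in\cV$, $u\ge\chi$, such that $\la\dt\phi+Au,u-\phi\ra\le0$ for all $\phi\in\cK_\chi$ with $\phi(0)=0$. By \eqref{eq:VI}, $R\chi$ is one. There is no other. Indeed, if $u_1,u_2$ are two solutions and $\bar u$ is their mean, then $\phi=\chi+(\bar u-\chi)_\eps$ gives
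\[
\la Au_1,u_1-\phi\ra+\la Au_2,u_2-\phi\ra\le2\la\dt\phi,\phi-\bar u\ra\le2\la\dt\chi,\phi-\bar u\ra ,
\]
and $\eps\to0$ yields $D(u_1,u_2)=0$. Thus $u^\eps=R\psi_\eps$ for $\psi\in\cV$.

For an arbitrary measurable $\psi\ge0$ we define
\[
R\psi=\lim_{m\to\infty}R\psi^{(m)}\in[0,\infty],\qquad\psi^{(m)}=\min(\psi,m)\one_{K_m},
\]
where the compact sets $K_m$ exhaust $\Om_T$. By Lemma~\ref{lem:compact} this agrees with the earlier definition when $\psi$ has finite energy. Let $\cS_\psi$ be the class of all weak supersolutions $v\ge\psi$. Part (ii) below identifies $R\psi$ with the least solution of \cite{LP}.

\begin{lem}\label{lem:R}
Let $\psi$ and $\psi_j$ be nonnegative and measurable.
\begin{enumerate}[(i)]
\item If $u,v\ge0$ are weak supersolutions and $0\le\eta\in C_0^\infty(\Om_T)$, then
\[
\iint_{\{u\le v\}}\eta^p|\nabla u|^p\le C\iint\bigl(\eta^p|\nabla v|^p+v^p|\nabla\eta|^p+v^2|\dt\eta^p|\bigr).
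\]
\item If $\cS_\psi$ is not empty, then $R\psi$ is its least element.
\item If $\liminf\psi_j\ge\psi$, then $\liminf R\psi_j\ge R\psi$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) After mollification, test the inequality for $u$ with $\eta^p(v-u)_+$ and that for $v$ with $\eta^p\min(u,v)$. The time terms add up to $\eta^p\dt F$, where $2F=v^2-(v-u)_+^2\in[0,v^2]$. Integrate by parts and use Young's inequality.

(ii) Let $v\in\cS_\psi$, and assume first that $\psi$ has finite energy. Exhaust $\Om$ by open sets $\Om^i\Subset\Om$. Solve \eqref{eq:pen} in $\Om^i\times(1/i,T)$ with zero initial and lateral values, and extend the solution $w_{k,i}$ by zero. By comparison, $0\le w_{k,i}\le\min(v,w_k)$. The penalty is at most $k\psi$, so these functions are bounded in $\cV$ for fixed $k$. By Lemma~\ref{lem:compact}, applied locally, a subsequence converges to a solution of the penalized equation in $\Om_T$. It lies between $0$ and $w_k$ and thus has zero initial values. So it equals $w_k$. Hence $w_k\le v$ and $R\psi\le v$.

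In general we obtain $R\psi^{(m)}\le v$. By (i) and Lemma~\ref{lem:compact}, the limit $R\psi$ belongs to $\cS_\psi$.

(iii) The obstacles $\chi_i=\min(\psi^{(m)},\inf_{j\ge i}\psi_j)$ increase to $\psi^{(m)}$. The functions $R\chi_i$ are bounded in $\cE$, so they increase to a supersolution above $\psi^{(m)}$. Thus $\liminf R\psi_j\ge\lim R\chi_i\ge R\psi^{(m)}$.
\end{proof}

\section{Sobolev obstacles}

The point of the following estimate is that the energy of $v$ does not appear on its right-hand side.

\begin{lem}\label{lem:key}
Let $0\le\chi\in\cV$, $\dt\chi\in L^2(\Om_T)$, $\chi(0)=0$ and $u=R\chi$. Let $0\le v\in L^p(0,T;W^{1,p}(\Om))$ be a weak supersolution. Then, with $C=C(p,\alpha,\beta)$,
\begin{multline*}
\esssup_{0<t<T}\|(u-v)_+(t)\|^2+\iint_{\{u>v\}}D(u,v)\\
\le C\iint_{\{\chi\ge v\}}|\nabla\chi|^p+C\iint(\chi-v)_+(\dt\chi)_+ .
\end{multline*}
\end{lem}

\begin{proof}
We apply Lemma~\ref{lem:energy} three times. For $y=\chi-v$ it gives
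\begin{equation}\label{eq:first}
0\le\iint\bigl((\chi-v)_+\dt\chi+\cA(\nabla v)\cdot\nabla(\chi-v)_+\bigr).
\end{equation}
Since $\nabla v=\nabla\chi$ on $\{\chi=v\}$, Young's inequality yields
\begin{equation}\label{eq:gradv}
\iint_{\{\chi\ge v\}}|\nabla v|^p\le C\iint_{\{\chi\ge v\}}|\nabla\chi|^p+C\iint(\chi-v)_+(\dt\chi)_+ .
\end{equation}
Let $w_k\uparrow u$ be the penalized solutions, and put
\[
\nu_k=k(\chi-w_k)_+,\qquad Z_k=(2\chi-w_k-v)_+ .
\]
Where $\nu_k>0$ we have $(w_k-v)_+\le Z_k$. The choice $y=w_k-v$ therefore gives
\[
\tfrac12\|(w_k-v)_+(\tau)\|^2+\iint_{\{w_k>v,\ t<\tau\}}D(w_k,v)\le\iint\nu_kZ_k .
\]
Finally, $y=2\chi-w_k-v$ satisfies $y_+\le2\chi$ and $\dt y\le2\dt\chi-\nu_k+Aw_k+Av$. Hence
\begin{align*}
\iint\nu_kZ_k&\le2\iint Z_k\dt\chi+\iint\bigl(\cA(\nabla w_k)+\cA(\nabla v)\bigr)\cdot\nabla Z_k\\
&\le2\iint Z_k(\dt\chi)_++C\iint_{\{Z_k>0\}}\bigl(|\nabla\chi|^p+|\nabla v|^p\bigr).
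\end{align*}
In the last step $-\cA(\nabla w_k)\cdot\nabla w_k$ absorbed all the other terms containing $\nabla w_k$. As $u\ge\chi$, the sets $\{Z_k>0\}$ decrease to a subset of $\{\chi\ge v\}$, and $\lim Z_k\le(\chi-v)_+$. Let $k\to\infty$ and use Lemma~\ref{lem:compact}, Fatou's lemma and \eqref{eq:gradv}.
\end{proof}

\begin{theo}\label{thm:main}
Let $0\le\psi\in\cV$ and $w=R\psi$, and let $u^\eps$ be the variational solution with the obstacle $\psi_\eps$. For all $\eps,\delta>0$,
\[
\esssup_{0<t<T}\|(u^\eps-w-\delta)_+(t)\|^2\le C(p,\alpha,\beta)\iint_{\{\psi_\eps\ge\psi+\delta\}}|\nabla\psi_\eps|^p .
\]
For every sequence $\eps_j\to0$ we have $u^{\eps_j}\to w$ almost everywhere. If some weak supersolution lies above $\psi$, then $w$ is the least one, and $\nabla u^\eps\to\nabla w$ in $L^q_{\rm loc}(\Om_T)$ for $1\le q<p$.
\end{theo}

\begin{proof}
Let $\chi$ be the maximum of finitely many of the functions $\psi_\eps$. On $\{\chi=\psi_\eps\}$ we have $\eps\dt\chi=\psi-\chi$. Thus $\dt\chi\le0$ on $\{\chi\ge\psi\}$. Apply Lemma~\ref{lem:key} with $v=R\psi^{(m)}+\delta$ and let $m\to\infty$. Since $w\ge\psi$, the last integral in the lemma tends to zero by dominated convergence, and we obtain
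\begin{equation}\label{eq:max}
\esssup_{0<t<T}\|(R\chi-w-\delta)_+(t)\|^2\le C\iint_{\{\chi\ge\psi+\delta\}}|\nabla\chi|^p .
\end{equation}
The case $\chi=\psi_\eps$ is the first claim.

Next take $\chi=\max_{i\le j\le l}\psi_{\eps_j}$. Then $|\nabla\chi|\le H$, where $H$ is the one-sided Hardy--Littlewood maximal function of $|\nabla\psi|$ in the time variable. It belongs to $L^p(\Om_T)$. Letting $l\to\infty$ in \eqref{eq:max}, we find
\[
\iint\Bigl(\sup_{j\ge i}u^{\eps_j}-w-\delta\Bigr)_+^2\le CT\iint_{\{\sup_{j\ge i}\psi_{\eps_j}\ge\psi+\delta\}}H^p ,
\]
where the integrand on the left is read as zero if $w=\infty$. The sets on the right decrease to a null set. Hence $\limsup u^{\eps_j}\le w$. Lemma~\ref{lem:R}(iii) gives $\liminf u^{\eps_j}\ge w$.

Suppose that $\cS_\psi\ne\emptyset$. By Lemma~\ref{lem:R}, the functions $v=R\psi^{(m)}+1\le w+1$ have gradients bounded in $L^p_{\rm loc}$. For each $\eps$ choose $m$ so large that Lemma~\ref{lem:key} gives
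\[
\iint_{\{u^\eps>v\}}D(u^\eps,v)\le C\|\nabla\psi\|_p^p+1 .
\]
Use \eqref{eq:D} on $\{u^\eps>v\}$ and Lemma~\ref{lem:R}(i) on $\{u^\eps\le v\}$. It follows that $\nabla u^\eps$ is bounded in $L^p_{\rm loc}$. So is $u^\eps$, by the first claim and Poincar\'e's inequality. Lemma~\ref{lem:compact} completes the proof.
\end{proof}

Now let the lateral values of $\psi$ be arbitrary. The variational solution $u^\eps$ is then sought in $\psi_\eps+\cV$, with test functions in $\psi_\eps+\cW$. Penalization and the uniqueness argument work as before. They show that $u^\eps$ is a weak supersolution above $\psi_\eps$ and, by comparison, that it lies below every such supersolution in $L^p(0,T;W^{1,p}(\Om))$. The new difficulty is that $\psi_\eps$ may exceed $w$ on the boundary.

\begin{theo}\label{thm:lateral}
Let $\cA(\xi)=|\xi|^{p-2}\xi$, $p>2$, and let $\Om$ be convex. Let $\psi\in L^p(0,T;W^{1,p}(\Om))$, $0\le\psi\le L$, and $w=R\psi$. Then $u^\eps\to w$ in $L^1(\Om_T)$ and $\nabla u^\eps\to\nabla w$ in $L^q_{\rm loc}(\Om_T)$ for $1\le q<p$.
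\end{theo}

\begin{proof}
We have $R\psi_\eps\le u^\eps\le L$. By Lemmas~\ref{lem:R} and~\ref{lem:compact} it suffices to show that $(u^\eps-w)_+\to0$ in measure. Extend $\psi$ to $L^p(0,T;W^{1,p}(\R^n))$, keeping $0\le\psi\le L$. We may assume that $B_{4r}(0)\subset\Om$.

For small $\ell>0$, convexity gives $\Om'=\Om+B_{3r\ell}\Subset(1+\ell)\Om$. The function
\[
v(x,t)=(1+\ell)^{p/(p-2)}\,w\bigl(x/(1+\ell),t\bigr)
\]
is a bounded supersolution in $(1+\ell)\Om\times(0,T)$. It lies in $L^p(0,T;W^{1,p}(\Om'))$, by Lemma~\ref{lem:R}(i) with a constant majorant. Choose a smooth $\rho(x)\ge0$ with $\rho=0$ in $\Om$, $\rho=L$ outside $\Om+B_{2r\ell}$, $|\nabla\rho|\le C_0/\ell$ and $|\Delta_p\rho|\le C_0\ell^{-p}$. Fix $\delta>0$ and set
\[
\ell^p=2C_0\eps/\delta,\qquad\chi=(\psi_\eps-\rho)_+ .
\]
We work in $\Om'_T$. Constants may depend on $\delta$, but not on $\eps$.

Let $E=\{\psi>v+\delta\}$. On $E$ the quotient $\ell^{-1}(\psi(x,t)-\psi(x/(1+\ell),t))$ exceeds $\delta/\ell$. These quotients converge in $L^p$ on bounded sets, so their $p$th powers are equi-integrable. Consequently $|E|=o(\ell^p)=o(\eps)$.

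For $k\ge2\delta$ let $Y_k=(\chi-v-k)_+$ and $G_k=\{Y_k>0\}$. On $G_k\setminus E$ we have $\psi_\eps>\psi+\delta$. Hence $|G_{2\delta}|\to0$, and
\begin{equation}\label{eq:decay}
\eps\dt\chi\le-\delta+(L+\delta)\one_E\quad\text{on }G_k .
\end{equation}
It also follows that
\[
\sigma=\eps+\frac{|E|}\eps+\iint_{G_{2\delta}}|\nabla\psi_\eps|^p\longrightarrow0 .
\]

We claim that $|G_{3\delta}|\le C\sigma\eps$. By the choice of $\ell$,
\[
\iint\cA(-\nabla\rho)\cdot\nabla Y_k=\iint Y_k\,\Delta_p\rho\le\frac\delta{2\eps}\iint Y_k .
\]
For vectors $\xi,\zeta,b$ we have
\begin{align*}
(\cA(\xi)-\cA(\zeta))\cdot(b+\zeta-\xi)
&\le(|\zeta|+|\xi-\zeta|)^{p-2}|\xi-\zeta|\,(C|b|-c|\xi-\zeta|)\\
&\le C(|b|^p+|\zeta|^{p-2}|b|^2).
\end{align*}
Take $\xi=\nabla v$, $\zeta=-\nabla\rho$ and $b=\nabla\psi_\eps$, so that $b+\zeta-\xi=\nabla Y_k$ on $G_k$. Insert these estimates and \eqref{eq:decay} in \eqref{eq:first}, written for $v+k$. H\"older's inequality gives
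\[
\frac\delta{2\eps}\iint Y_k\le C\sigma+C\sigma^{1-\theta}\Bigl(\frac{|G_k|}\eps\Bigr)^\theta,\qquad\theta=1-\frac2p .
\]
In terms of the nonincreasing function $a(k)=|G_k|/(\sigma\eps)$ and $F(k)=\int_k^\infty a$, this reads $F\le C(1+a^\theta)$. If $a(3\delta)\ge1$, then $-F'\ge cF^{1/\theta}$ on $(2\delta,3\delta)$. Since $1/\theta>1$, this bounds $F(5\delta/2)$ independently of $F(2\delta)$. But $F(5\delta/2)\ge\delta a(3\delta)/2$, and the claim follows.

Apply Lemma~\ref{lem:key} in $\Om'_T$ to $\chi$ and $v+4\delta$. By the claim and \eqref{eq:decay}, the right-hand side is at most $C\sigma$. The least solution for $\chi$ in $\Om_T'$ lies above $\psi_\eps$ in $\Om_T$, hence above $u^\eps$. Thus $(u^\eps-v-4\delta)_+\to0$ in $L^2(\Om_T)$. Finally, $v\to w$ in $L^1(\Om_T)$ and $\delta$ was arbitrary.
\end{proof}

\section{Arbitrary approximations}\label{sec:arb}

In this section the data $f$ and $u_0$ are arbitrary. Let $u\in\cE$ and $\dt u+g\ge0$ for some $g\in\cV'$. Extend $u$ by $u_0$ for $t<0$ and by $u(T)$ for $t>T$, and define the \emph{jump energy}
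\[
J(u)=\limsup_{h\downarrow0}\frac{\omega(h)}{2h},\qquad\omega(h)=\int_\R\|u(t+h)-u(t)\|^2\,dt .
\]
It is finite, as Lemma~\ref{lem:jump} will show. If $u\in\cW$ and $u(0)=u_0$, then $J(u)=0$. Indeed, the part of $\omega(h)/h$ coming from $(0,T-h)$ is the pairing of a Steklov average of $\dt u$ with $u(\cdot+h)-u$, and the rest tends to zero by continuity in $L^2(\Om)$.

We first approximate $u$ from above and compute the cost of doing so.

\begin{lem}\label{lem:major}
Let $0\le u\in\cE$ and $\dt u+g\ge0$, $g\in\cV'$. For $0<h\le1$ let $\phi^h\in\cW$ solve the backward problem
\begin{equation}\label{eq:back}
\dt\phi^h+g=\frac zh-\Delta_pz,\qquad z=\phi^h-u,\qquad\phi^h(T)=u(T).
\end{equation}
\begin{enumerate}[(i)]
\item We have $\phi^h\ge u$. With $M=\|u\|_\cV+\|u(T)\|+\|g\|_{\cV'}$,
\[
h^{-1}\|z\|_2^2+\|\nabla z\|_p^p\le C(p)(M^p+M^{p'}).
\]
Thus, for fixed $h$, the norm $\|\phi^h\|_\cW$ is bounded in terms of $M$ and tends to zero with $M$.
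\item As $h\to0$, we have $\phi^h\to u$ in $\cV$ and
\[
\limsup_{h\to0}\Bigl(\la\dt\phi^h+g,\phi^h-u\ra+\tfrac12\|\phi^h(0)-u_0\|^2\Bigr)\le J(u).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $-\dt z+z/h-\Delta_pz\ge0$ and $z(T)=0$. By comparison in reversed time, $z\ge0$. Testing \eqref{eq:back} with $\phi^h=z+u$ gives
\[
\tfrac12\|\phi^h(0)\|^2+\frac1h\iint z(z+u)+\la-\Delta_pz,z+u\ra=\la g,z+u\ra+\tfrac12\|u(T)\|^2 .
\]
Since $zu\ge0$, Young's inequality proves the estimate. It also bounds $\|\phi^h(0)\|$.

(ii) By (i), $z\rightharpoonup0$ in $\cV$. For $t\in\R$ put
\[
U(t)=\int_0^\infty e^{-s}u(t+hs)\,ds,\qquad\text{so that}\quad h\dt U=U-u .
\]
Choose $b_h\in C_0^\infty(\Om)$ with $b_h\to u(T)$ in $L^2(\Om)$ and $h\int|\nabla b_h|^p\to0$. Then $\widetilde U=U+e^{(t-T)/h}(b_h-u(T))$ belongs to $\cW$ and tends to $u$ in $\cV$. The difference $\zeta=\phi^h-\widetilde U$ satisfies $\dt\zeta+g=\zeta/h-\Delta_pz$. Hence
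\[
\tfrac12\|\zeta(0)\|^2+h^{-1}\|\zeta\|_2^2+\la-\Delta_pz,\zeta\ra=\la g,\zeta\ra+\tfrac12\|u(T)-b_h\|^2 .
\]
Here $\zeta-z\to0$ in $\cV$. So the right-hand side tends to zero, and $\la-\Delta_pz,\zeta\ra=\|\nabla z\|_p^p+o(1)$. We conclude that $z\to0$ in $\cV$ and
\[
h^{-1}\|\phi^h-U\|_2^2+\|\phi^h(0)-U(0)\|^2\to0 .
\]
Up to $o(1)$, the quantity in (ii) is therefore
\[
\frac1h\|U-u\|_2^2+\frac12\|U(0)-u_0\|^2=\frac1h\int_\R\|U-u\|^2dt ,
\]
where we used that $U-u=e^{t/h}(U(0)-u_0)$ for $t<0$. By polarization, this equals
\begin{multline*}
\frac1{2h}\int_0^\infty\!\!\int_0^\infty e^{-s-s'}\bigl(\omega(hs)+\omega(hs')-\omega(h|s-s'|)\bigr)\,ds\,ds'\\
=\int_0^\infty se^{-s}\,\frac{\omega(hs)}{2hs}\,ds .
\end{multline*}
We may assume $J(u)<\infty$. As $\omega(s)\le C(T+s)$, the quotient $\omega(s)/s$ is then bounded, and Fatou's lemma gives the claim.
\end{proof}

In particular, $\psi\ge0$ has finite energy exactly when it lies below a supersolution in $\cE$. For measurable functions and sets, define
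\[
N(\chi)=\inf\{\|\phi\|_\cW:\ \phi\ge|\chi|\},\qquad\cp(E)=N(\one_E).
\]
This is a parabolic capacity in the manner of \cite{P83} and \cite{DPP}, except that it ignores sets of measure zero. The functional $N$ is monotone, homogeneous and subadditive. Moreover,
\begin{equation}\label{eq:lattice}
N(\phi)\le C\|\phi\|_\cW .
\end{equation}
Indeed, if $\|\phi\|_\cW=1$, then with zero data $R(\pm\phi)\ge(\pm\phi)_+$ are bounded in $\cE$, and Lemma~\ref{lem:major}(i) gives majorants that are bounded in $\cW$.

We say that $\cK_{\psi_j}\to\cK_\psi$ \emph{in the sense of Mosco} if
\begin{enumerate}
\item[(M1)] every $\phi\in\cK_\psi$ is the limit in $\cW$ of some $\phi_j\in\cK_{\psi_j}$;
\item[(M2)] every weak limit in $\cW$ of functions $\phi_j\in\cK_{\psi_j}$, along any subsequence, belongs to $\cK_\psi$.
\end{enumerate}
For nonnegative obstacles with $\psi_j\to\psi$ in measure, (M2) holds by Fatou's lemma.

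\begin{theo}\label{thm:mosco}
Let $\psi,\psi_j\ge0$ have finite energy, and write $u_j=R\psi_j$, $w=R\psi$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\cK_{\psi_j}\to\cK_\psi$ in the sense of Mosco.
\item[(b)] For all data $f,u_0$ we have $u_j\to w$ in $L^2(\Om_T)$, $u_j(T)\to w(T)$ in $L^2(\Om)$, $\nabla u_j\to\nabla w$ in $L^q(\Om_T)$ for $1\le q<p$, and
\begin{equation}\label{eq:defect}
\limsup_{j\to\infty}\iint D(u_j,w)\le J(w).
\end{equation}
\end{enumerate}
If $\psi,\psi_j\le L\one_K$ for a compact set $K\subset\Om_T$, they are equivalent to
\begin{enumerate}
\item[(c)] For $u_0=0$ and all $f\in\cV'$ we have $u_j\to w$ in measure.
\end{enumerate}
If, in addition, $\psi_j\to\psi$ in measure, they are equivalent to
\begin{enumerate}
\item[(d)] For $0<\lambda<\lambda'$ and $F\subset U\subset\Om_T$, with $F$ compact and $U$ open,
\[
\limsup_{j\to\infty}\cp(\{\psi_j>\lambda'\}\cap F)\le\cp(\{\psi>\lambda\}\cap U).
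\]
\end{enumerate}
\end{theo}

\begin{proof}
\emph{(a) implies (b).} By (M1), the $u_j$ and their penalized approximations $w_{j,k}$ are bounded in $\cE$. Let $u$ be the limit of a subsequence as in Lemma~\ref{lem:compact}. For fixed $h$, Lemma~\ref{lem:major}(i) gives majorants of the $u_j$ that are bounded in $\cW$ and lie within $C\sqrt h$ of $u_j$ in $L^2(\Om_T)$. By (M2), $u$ lies within $C\sqrt h$ of $\cK_\psi$. Hence $u\ge\psi$. By \eqref{eq:ends}, $u(0)\ge u_0$, and so $u\ge w$.

Now let $\phi=\phi^h\in\cK_\psi$ be the majorant of $w$, with $g=Aw-f$. Then $\phi(0)\ge u_0$, $\phi(T)=w(T)$, and
\[
\dt\phi+A\phi-f=\frac{\phi-w}h+e_h,\qquad e_h=-\Delta_p(\phi-w)+A\phi-Aw .
\]
By Lemma~\ref{lem:major}(ii), $e_h\to0$ in $\cV'$. Take $\phi_j\to\phi$ from (M1). Then $\dt\phi_j+A\phi_j-f\ge e_{h,j}$, where $e_{h,j}\to e_h$ in $\cV'$. The penalty vanishes on $\{w_{j,k}>\phi_j\}$, so Lemma~\ref{lem:energy} gives
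\[
\|(w_{j,k}-\phi_j)_+(\tau)\|^2\le\|(u_0-\phi_j(0))_+\|^2+2\|e_{h,j}\|_{\cV'}\|w_{j,k}-\phi_j\|_\cV
\]
for all $\tau\in[0,T]$. Let $k\to\infty$, then $j\to\infty$, and then $h\to0$. We obtain
\[
\|(u_j-w)_+\|_2+\|(u_j(T)-w(T))_+\|\to0 .
\]
Thus $u=w$, and the whole sequence converges. The negative parts are dominated by $w$ and $w(T)$. They tend to zero in measure, at time $T$ because of \eqref{eq:ends}. This proves the first three assertions of (b).

Finally, $u_j\rightharpoonup w$ in $\cV$ and $Au_j\rightharpoonup Aw$ in $\cV'$. Hence
\begin{equation}\label{eq:BL}
\iint D(u_j,w)=\la Au_j,u_j\ra-\la Aw,w\ra+o(1).
\end{equation}
Inequality \eqref{eq:VI} for $u_j$ and $\phi_j$ now gives
\[
\limsup_j\iint D(u_j,w)\le\la\dt\phi+Aw-f,\phi-w\ra+\tfrac12\|u_0-\phi(0)\|^2 ,
\]
and \eqref{eq:defect} follows from Lemma~\ref{lem:major}(ii).

\emph{Each of (b) and (c) implies (M2).} Let $\phi_j\in\cK_{\psi_j}$ converge weakly to $\phi$. Take $u_0=0$ and $f=-\lambda\one_E$, where $\lambda>0$ and $E$ is measurable. Then $u_j$ lies between $0$ and the solution with $f=0$, so $\|u_j\|_2$ is bounded independently of $j$ and $\lambda$. By \eqref{eq:VI} and coercivity,
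\[
\lambda\iint_E(u_j-\phi_j)\le\tfrac12\|\phi_j(0)\|^2+\la\dt\phi_j+Au_j,\phi_j-u_j\ra\le C .
\]
Fatou's lemma gives $\iint_E(\psi-\phi)\le C/\lambda$ for all $\lambda$ and $E$. Hence $\phi\ge\psi$.

\emph{(b) implies (M1).} Given $\phi\in\cK_\psi$, take $f=\dt\phi+A\phi$ and $u_0=\phi(0)$. Then $w=\phi$ and $J(w)=0$, and $y_j=u_j-\phi\ge0$ by comparison. By (b), \eqref{eq:D} and Vitali's theorem,
\begin{equation}\label{eq:small}
\|y_j\|_\cV+\|y_j(T)\|\to0 .
\end{equation}
Also $\dt y_j+g_j\ge0$ with $g_j=Au_j-A\phi\to0$ in $\cV'$. Lemma~\ref{lem:major}(i) with $h=1$ gives $\zeta_j\ge y_j$ with $\zeta_j\to0$ in $\cW$. Take $\phi_j=\phi+\zeta_j$.

\emph{(c) implies (M1).} Let $\vartheta(t)\in[0,1]$ be smooth, with $\vartheta(0)=0$ and $\vartheta=1$ on $K$. If $\phi\in\cK_\psi$, then $\vartheta\phi\in\cK_\psi$ and $(1-\vartheta)\phi\ge0$. So we may assume that $\phi(0)=0$. Define $f$ and $y_j$ as before. By comparison $0\le y_j\le L$, and hence $y_j\to0$ in $L^2(\Om_T)$. Choose $\eta\in C_0^\infty(\Om_T)$ with $\eta\ge L\one_K$. The $u_j$ are bounded in $\cE$, and \eqref{eq:VI} with the test function $\phi+\eta$ gives
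\[
\tfrac12\|y_j(T)\|^2+\iint D(u_j,\phi)\le\la Au_j-A\phi,\eta\ra-\iint y_j\dt\eta .
\]
The right-hand side tends to zero by Lemma~\ref{lem:compact}. Thus \eqref{eq:small} holds, and we conclude as before.

\emph{(d) implies (M1).} Let $\phi\in\cK_\psi$ and $\delta,\sigma>0$. By density and \eqref{eq:lattice} there is a continuous $\vp$ such that
\begin{equation}\label{eq:O}
N(\phi-\vp)<\sigma,\qquad\cp(O)<\sigma/\delta,\quad\text{where }O=\{|\phi-\vp|>\delta\}.
\end{equation}
For $i=0,1,\dots$ the set $\{\psi>(i+2)\delta\}\cap\{\vp<(i+1)\delta\}$ lies in $O$. By (d), the sets
\[
E_{ij}=\{\psi_j>(i+3)\delta\}\cap K\cap\{\vp\le i\delta\}
\]
satisfy $\limsup_j\cp(E_{ij})\le\sigma/\delta$. The set $\{\psi_j>\phi+5\delta\}$ is covered by $O$ and the $E_{ij}$ with $i\le L/\delta$, as one sees by taking the least $i\ge0$ with $\vp\le i\delta$. Since $\sigma$ is arbitrary, its capacity tends to zero. Now
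\[
N((\psi_j-\phi)_+)\le5\delta\cp(K)+L\cp(\{\psi_j>\phi+5\delta\}).
\]
Hence $N((\psi_j-\phi)_+)\to0$, which gives (M1).

\emph{(M1) implies (d).} Let $\phi\in\cW$ majorize the indicator of $\{\psi>\lambda\}\cap U$. Take $\vp$ and $O$ as in \eqref{eq:O}, with $\delta<1/2$, and take $\rho\ge\one_O$ with $\|\rho\|_\cW<\sigma/\delta$. The compact set $F'=F\cap\{\vp\le1-2\delta\}$ lies in the open set $U'=U\cap\{\vp<1-\delta\}$. On $U'\setminus O$ we have $\phi<1$, and so $\psi\le\lambda$. Choose $0\le\eta\in C_0^\infty(\Om_T)$ with $\eta\ge\lambda$ on $K$, $\eta\ge L$ on $K\setminus U'$ and $\eta=\lambda$ on $F'$. Then $\Phi=\eta+L\rho\in\cK_\psi$. Let $\Phi_j\to\Phi$ be given by (M1). We have
\begin{align*}
\lambda'-\lambda&\le L\rho+|\Phi_j-\Phi|&&\text{on }\{\psi_j>\lambda'\}\cap F',\\
1-2\delta&\le\phi+|\phi-\vp|&&\text{on }F\setminus F'.
\end{align*}
By \eqref{eq:lattice},
\[
\limsup_j\cp(\{\psi_j>\lambda'\}\cap F)\le\frac{L\sigma}{\delta(\lambda'-\lambda)}+\frac{\|\phi\|_\cW+\sigma}{1-2\delta}.
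\]
Let $\sigma\to0$, then $\delta\to0$, and take the infimum over $\phi$.
\end{proof}

\begin{cor}\label{cor:kernels}
Let $\psi\ge0$ have finite energy and extend it by zero. Let the probability measures $\kappa_j$ on $\R^{n+1}$ converge weakly to the Dirac measure at the origin. Assume either that they are supported in $\{0\}\times\R$, or that they are supported in $B_{r_j}\times\R$, $r_j\to0$, and $\psi$ vanishes near the lateral boundary. Then (a) and (b) hold for $\psi_j=\kappa_j*\psi$, $j$ large.
\end{cor}

\begin{proof}
Since $\psi_j\to\psi$ in $L^2(\Om_T)$, (M2) holds. Extend $\phi\in\cK_\psi$ to an even, $2T$-periodic function of time. It is nonnegative, and its time translates form a bounded continuous curve in $\cW$. In the first case, $\phi_j=\kappa_j*\phi$ therefore verifies (M1). In the second case use $\phi_j=\kappa_j*(\eta\phi)+(1-\eta)\phi$, where $\eta\in C_0^\infty(\Om)$, $0\le\eta\le1$ and $\eta\psi=\psi$.
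\end{proof}

For the $p$-Laplacian, the right-hand side of \eqref{eq:BL} is $\|\nabla u_j\|_p^p-\|\nabla w\|_p^p+o(1)$. By the Brezis--Lieb lemma \cite{BL}, this equals $\|\nabla u_j-\nabla w\|_p^p+o(1)$. Thus the corollary contains \eqref{eq:intro}.

\section{The loss of energy}

We return to $f=0$ and $u_0=0$. Then $J^{1/2}$ obeys the triangle inequality.

\begin{lem}\label{lem:jump}
If $0\le z\in\cE$ and $\dt z+g\ge0$ with $g\in\cV'$, then
\[
J(z)\le\la g,z\ra+\tfrac12\|z(T)\|^2 .
\]
\end{lem}

\begin{proof}
Extend $g$ by zero. For almost every $t\in(0,T+h)$,
\[
z(t)-z(t-h)+\int_{t-h}^tg\,ds\ge0 .
\]
Test with $z(t-h)$, use $2(a-b)b=a^2-b^2-(a-b)^2$, and integrate in $t$. This gives
\[
\frac{\omega(h)}{2h}\le\frac12\|z(T)\|^2+\Bigl\la g,\frac1h\int_0^hz(\cdot-s)\,ds\Bigr\ra .
\]
Let $h\to0$.
\end{proof}

\begin{theo}\label{thm:sharp}
Let $\psi_0\ge0$ have finite energy and let $w=R\psi_0$. There is an obstacle $\psi\in\cV$, $0\le\psi\le w$, with $R\psi=w$, such that the variational solutions $u^\eps$ with the obstacles $\psi_\eps$ satisfy
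\[
\limsup_{\eps\to0}\iint D(u^\eps,w)=J(w).
\]
If $\psi_0$ is bounded and has compact support, $\psi$ can be chosen with the same properties.
\end{theo}

\begin{proof}
By Lemma~\ref{lem:major}, $w$ has finite energy as an obstacle. The upper bound therefore follows from Corollary~\ref{cor:kernels}. For the lower bound we first construct supersolutions $v_k\uparrow w$ that lose the energy $J(w)$. Then we hide them in one obstacle, on thinner and thinner sets of times.

\emph{Step 1: supersolutions carried by hyperplanes.} Choose $h_i\to0$ so that the measures
\[
\frac1{2h_i}\Bigl(\int_\R|w(x,t+h_i)-w(x,t)|^2dt\Bigr)dx
\]
converge weakly to a measure $\mu$ on $\overline\Om$ of total mass $J(w)$. Only countably many hyperplanes $\{x_1=\text{const}\}$ are charged by $\mu$. So for a suitable $c$ all the sets $\Gamma_k=\{x:x_1\in c+2^{-k}\mathbf Z\}$ are $\mu$-null. Define
\[
v_k=\lim_{r\downarrow0}v_{k,r},\qquad v_{k,r}=R\bigl(w\one_{\{\dist(x,\Gamma_k)\le r\}}\bigr),\qquad z_k=w-v_k .
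\]
The $v_k$ are supersolutions, bounded in $\cE$, and $0\le v_k\le v_{k+1}\le w$. The function $w-v_{k,r}$ vanishes near $\Gamma_k$. Hence $z_k$ belongs to the space $\cE$ of the open set $\Om\setminus\Gamma_k$, and Poincar\'e's inequality gives $\|z_k\|_p\le C2^{-k}$. Thus $v_k\uparrow w$, and by \eqref{eq:ends},
\[
\|z_k\|_p+\|z_k\|_2+\|z_k(T)\|\to0 .
\]

The penalties in the construction of $v_{k,r}$ vanish where $\dist(x,\Gamma_k)>r$. This has two consequences. First, $v_k$ solves the equation outside $\Gamma_k$, so that
\begin{equation}\label{eq:zk}
\dt z_k+Aw-Av_k=\dt w+Aw\ge0\quad\text{in }(\Om\setminus\Gamma_k)\times(0,T).
\end{equation}
Second, let $\vartheta(x_1)\in[0,1]$ be smooth and vanish near $\Gamma_k$. For small $r$, the products of $\vartheta$ with the penalized solutions are bounded in $\cW$ and vanish at $t=0$. Hence $\vartheta v_k\in\cW$ vanishes at $t=0$, and $J(\vartheta v_k)=0$. It follows that
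\[
J(z_k)\ge J(\vartheta z_k)=J(\vartheta w)\ge\int\vartheta^2\,d\mu .
\]
As $\mu(\Gamma_k)=0$, we get $J(z_k)\ge J(w)$. Lemma~\ref{lem:jump}, applied to \eqref{eq:zk} in $\Om\setminus\Gamma_k$, now shows that
\[
\liminf_{k\to\infty}\iint D(v_k,w)\ge J(w).
\]

\emph{Step 2: cutting off.} If $\psi_0$ is bounded with compact support, then $w$ is bounded, and we choose $\eta\in C_0^\infty(\Om_T)$ with $0\le\eta\le1$ and $\eta=1$ near $\spt\psi_0$. Otherwise let $\eta\equiv1$. Put $V_k=R(\eta v_k)$. Then $\eta v_k\le V_k\le v_k$. The $V_k$ increase to a supersolution between $\eta w\ge\psi_0$ and $w$, that is, to $w$. We claim that
\begin{equation}\label{eq:Vk}
\liminf_{k\to\infty}\iint D(V_k,w)\ge J(w).
\end{equation}
Only the first case needs a proof. Take a smooth $\zeta$ that vanishes near $\spt\psi_0$ and equals $1$ where $\eta<1$. Outside $\spt\psi_0$ the function $w$ solves the equation, and $z_k=0$ for small $t$. Testing \eqref{eq:zk} with $\zeta^2z_k$ gives
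\[
\iint\zeta^2D(v_k,w)\le C(\|z_k\|_2^2+\|z_k\|_p)\to0 .
\]
Since $V_k=v_k$ on $\{\eta=1\}$, \eqref{eq:Vk} follows from Step 1.

\emph{Step 3: the obstacle.} By the proof of Corollary~\ref{cor:kernels}, the supersolutions $R\chi_\eps$ with $0\le\chi\le w$ and $\eps>0$ form a bounded set $\mathcal B\subset\cE$. By Lemma~\ref{lem:compact} and Fatou's lemma there are $0<\delta_k\le1/k$ such that
\begin{equation}\label{eq:lsc}
\iint D(u,w)\ge\iint D(V_k,w)-\frac1k\quad\text{if }u\in\mathcal B,\ \|u-V_k\|_2\le3\delta_k .
\end{equation}
Starting from $\chi^0=0$ and $\theta_0=1$, we choose functions $\chi^k\in\cV$ with $\chi^{k-1}\le\chi^k\le\eta v_k$, and positive numbers $\eps_k\le1/k$ and $\theta_k$, such that
\begin{enumerate}[(1)]
\item $\|\chi^k-\chi^{k-1}\|_\cV\le2^{-k}\min_{i<k}\theta_i$ and $\|R\chi^k-V_k\|_2\le\delta_k$;
\item $\|R\chi^k_{\eps_k}-R\chi^k\|_2\le\delta_k$;
\item $\|R\chi_{\eps_k}-R\chi^k_{\eps_k}\|_2\le\delta_k$ whenever $\chi\ge0$ and $\|\chi-\chi^k\|_\cV\le\theta_k$.
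\end{enumerate}

For (1), let $S_l$ be the set of $t\in(0,T)$ for which the fractional part of $lt/T$ is less than $\gamma$. Consider
\[
\chi^{k,l}=\chi^{k-1}+(\eta v_k-\chi^{k-1})\one_{S_l}(t),\qquad l=1,2,\dots
\]
Since $|S_l|=\gamma T$, the first inequality in (1) holds for all $l$ once $\gamma>0$ is fixed small enough. We have $0\le R\chi^{k,l}\le V_k$. By Lemma~\ref{lem:compact}, every subsequence of these functions has a further subsequence converging in $L^2$ to a supersolution $u\le V_k$. Now $(\eta v_k-R\chi^{k,l})_+\one_{S_l}=0$ and $\one_{S_l}\rightharpoonup\gamma$. Hence $u\ge\eta v_k$, and so $u=V_k$. Thus $\chi^k=\chi^{k,l}$ satisfies (1) for large $l$.

Corollary~\ref{cor:kernels} gives $\eps_k$ as in (2). Theorem~\ref{thm:mosco} gives $\theta_k$ as in (3), because $\chi\mapsto\chi_{\eps_k}$ is continuous from $\cV$ to $\cW$, and convergence of obstacles in $\cW$ implies (M1) and (M2).

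By (1), the $\chi^k$ increase and converge in $\cV$ to a function $\psi\le\eta w$ with $\|\psi-\chi^k\|_\cV\le\theta_k$. Since $w\ge R\psi\ge R\chi^k\to w$, we have $R\psi=w$. By (1)--(3), $\|u^{\eps_k}-V_k\|_2\le3\delta_k$. The theorem now follows from \eqref{eq:lsc} and \eqref{eq:Vk}.
\end{proof}

Combining this with \eqref{eq:defect} and \eqref{eq:D}, we arrive at a dichotomy.

\begin{cor}
Let $w\in\cE$ be a nonnegative weak supersolution. Then $\nabla u^\eps\to\nabla w$ in $L^p(\Om_T)$ for every obstacle $0\le\psi\in\cV$ with the least solution $w$ if and only if $J(w)=0$.
\end{cor}

\textsf{Counterexample:} Let $\psi_0(x,t)=\vp(x)\one_{(T/3,\,2T/3)}(t)$, where $0\le\vp\in C_0^\infty(\Om)$ and $\vp\not\equiv0$. Its least solution $w$ vanishes for $t<T/3$ and is at least $\vp$ immediately afterwards. Thus $J(w)\ge\frac12\|\vp\|^2$. For the $p$-Laplacian, Theorem~\ref{thm:sharp} produces a bounded obstacle $\psi\in L^p(0,T;W^{1,p}_0(\Om))$ with compact support for which
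\[
\limsup_{\eps\to0}\iint_{\Om_T}|\nabla u^\eps-\nabla w|^p\,dx\,dt\ge\frac12\int_\Om\vp^2\,dx>0 .
\]
Hence \textsf{the range $q<p$ is optimal} for every $p$, even for the heat equation.

\end{document}
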